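\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\C}{{\cal C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\lnaw}{\langle\langle}
\newcommand{\pnaw}{\rangle\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Consistent polygonal Markov fields in the plane: T-graph representation,
factorisation and decay of higher order correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} {\it We study the consistent Arak--Surgailis polygonal Markov fields with nodes of order two, for an arbitrary activity measure. We express their edge correlations of all orders as integrals over planar graphs with T-shaped nodes. This yields a necessary and sufficient condition for collective factorisation of correlations, and a negative answer to Schreiber's question whether acyclicity of the precedence graph suffices. It also yields exponential decay of the truncated correlations of all orders, for every activity measure and with the optimal constant in the exponent. Finally, for homogeneous fields and for fields comparable to the isotropic one we find the exact exponential rate of mixing between half-planes.}

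\section{Introduction}

Polygonal Markov fields go back to Arak \cite{A1} and were developed by Arak \& Surgailis \cite{AS1,AS2} and by Arak, Clifford \& Surgailis \cite{ACS}. A field with V-shaped nodes is a random family of disjoint polygonal contours, weighted by their total length. At one value of the temperature its laws in convex domains are consistent, its partition function is explicit, and its section by any line is a Poisson process. Schreiber \cite{SC08} built such a field $\A^\M$ for every activity measure $\M$ on the space of lines. He then studied its edge correlations, which give the probability that the field passes through points $x_1,\ldots,x_k$ along prescribed lines $l_1,\ldots,l_k$.

The main problem of \cite{SC08} is to decide when these correlations factorise, together with those of all sub-collections. Acyclicity of a certain {\it precedence graph} is necessary for this to hold on all scales, and acyclicity of a larger, {\it augmented} graph is sufficient (Lemmas 1, 2 and Theorem 5 there). For rectangular fields the first condition is also sufficient (Theorem 6 there), and Schreiber asked whether this is so in general. Exponential decay of higher order correlations is proved in \cite{SC08} for rectangular fields only (Theorem 11 there). In the later paper \cite{SC10}, for absolutely continuous $\M$, the correlations are represented as expectations of an alternating sum over the branches of a random {\it polygonal web}. To our knowledge, both the factorisation problem and the decay problem have remained open for general fields. The present paper has three aims.
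\begin{itemize}
\item First, we represent the correlations as integrals over graphs with T-shaped nodes lying in the convex hull of the points $x_i$ (Theorem \ref{REP}). The sign of a graph depends only on which of these points are its loose ends.
\item Next, we characterise collective factorisation for every activity measure (Theorem \ref{FACT}). If $\M$ has full support, the sufficient condition of \cite{SC08} is also necessary, even on a single scale (Theorem \ref{FULL}). The answer to Schreiber's question is negative for every homogeneous field with at least three directions (Theorem \ref{THREE}).
\item Finally, we show that the truncated correlation of order $k$ is at most $C(1+m)^pe^{-2m}$, where $m$ is the activity of the lines hitting $\conv\{x_1,\ldots,x_k\}$ and $C,p$ depend on $k$ only (Theorem \ref{DECAY}). The constant $2$ is optimal. We also bound maximal correlation coefficients (Theorem \ref{MIX}). For the isotropic field, the coefficient between half-planes at distance $R$ is $\exp(-4R+O(R^{1/3}))$.
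\end{itemize}
We do not determine the optimal power $p$, nor the true size of the subexponential correction in the last formula.

Several of our tools have earlier sources. The idea of describing the correlations by a dual branching system is due to Schreiber \cite{SC10}. Our representation comes from a change of basis in a vertex model whose weights are those of the discrete fields of Schreiber \& van Lieshout \cite{SL}. Such changes of basis underlie the weak-graph and loop expansions \cite{Nagle,CC} and the algebraic dualities of particle systems \cite{SuL}. The dynamics we use for T-graphs is a controlled version of the dynamics of the Arak--Clifford--Surgailis T-tessellation \cite{ACS,MM,Th}. Convergence of the expansions rests on a counting theorem of Kahn \cite{Kahn}.

Section \ref{SFIELD} recalls the fields and their correlations. In Section \ref{SREP} we prove the T-graph representation, and in Section \ref{SFACT} we apply it to factorisation. Section \ref{SDYN} introduces the dynamics of T-graphs. This is used in Section \ref{SDECAY} for the decay of correlations and in Section \ref{SMIX} for mixing.

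\section{Consistent polygonal fields and their edge correlations}\label{SFIELD}

We write $[[A]]$ for the set of lines hitting $A\subseteq\mathbb R^2$. An {\it activity measure} is a Borel measure $\M$ on the space of lines such that
\begin{description}
\item{\bf (M1)} $\M([[A]])<\infty$ for every bounded Borel set $A$,
\item{\bf (M2)} $\M([[\{x\}]])=0$ for every point $x$.
\end{description}
The field is {\it homogeneous} if $\M$ is translation invariant, and {\it rectangular} if $\M$ is carried by lines of two directions. The {\it isotropic} field corresponds to the isometry invariant measure $\mu$, normalised so that $\mu([[e]])=2|e|$ for a segment $e$ of length $|e|$.

By a {\it graph} we mean a finite set of non-degenerate closed segments lying on distinct lines, and we identify it with its union. For a graph $\gamma$ let $N_l(\gamma)$ be the number of its segments crossed by the line $l$, and put
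$$ L(\gamma):=\sum_{e\in\gamma}\M([[e]])=\int N_l(\gamma)\,\M(dl). $$
Often some {\it marked} lines are fixed in advance. Segments on other lines are called {\it free}. For a class ${\cal G}$ of graphs we put
\begin{equation}\label{INT}
\int_{\cal G}F(\gamma)\,\M(d\gamma):=\sum_{n\ge0}\frac1{n!}\int\sum_{\gamma\in{\cal G}(h_1,\ldots,h_n)}F(\gamma)\,\M(dh_1)\ldots\M(dh_n),
\end{equation}
where ${\cal G}(h_1,\ldots,h_n)$ consists of the graphs in ${\cal G}$ whose free segments lie on $h_1,\ldots,h_n$, one on each line. Likewise, $\M(d\eta)$ denotes the measure $\sum_n\M^{\otimes n}/n!$ on finite sets $\eta$ of lines.

Let $D$ be a bounded open convex set. A graph in $\bar D$ is {\it admissible} if its segments meet only at common endpoints, each endpoint in $D$ belongs to exactly two segments, and each endpoint on $\partial D$ to exactly one. Let $\Gamma_D$ be the class of admissible graphs. The consistent field in $D$ has the law
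\begin{equation}\label{LAW}
\mathbb P(\A^\M_D\in d\gamma)=Z_D^{-1}e^{-L(\gamma)}\M(d\gamma),\qquad Z_D=\exp\big(\M([[D]])+\lnaw\M\pnaw(D)\big),
\end{equation}
where $\lnaw\M\pnaw(D)$ is half the $\M\otimes\M$-measure of the pairs of lines meeting in $D$. We use the following facts, see \cite{AS1} and Theorems 1, 2 and 4 in \cite{SC08}.
\begin{description}
\item{\bf Consistency:} The fields $\A^\M_D$ are the restrictions of a single field $\A^\M$ in the plane.
\item{\bf Linear sections:} For a segment $a$, the set $\eta_a$ of lines along which the field crosses $a$ is a Poisson process on $[[a]]$ with intensity $\M$.
\item{\bf Markov property:} If $a$ is a chord of $D$, the two parts of $\A^\M_D$ on either side of $a$ are conditionally independent given $\eta_a$. Indeed, given $\eta_a$, the right-hand side of (\ref{LAW}) is a product.
\item{\bf Two-point formula:} For $x,y\in l$, an edge along $dl$ covers both $x$ and $y$ with probability $\exp(-2\M([[\overline{xy}]]))\M(dl)$.
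\end{description}

A {\it marker} is a pair $(l,x)$ with $x\in l$. Collections $(\bar l,\bar x)=(l_i,x_i)_{i=1}^k$ of markers are always in {\it general position}: $x_i\notin l_j$ for $i\ne j$, and no three of the lines meet at a point. Take $D$ containing all $x_i$, with no two of the $l_i$ meeting on $\partial D$, and regard the $l_i$ as marked. Let $\Gamma_D(\bar l,\bar x)$ be the class of admissible graphs which have, for each $i$, a segment on $l_i$ containing $x_i$. By (\ref{LAW}), the edge correlation of \cite{SC08} is
\begin{gather}
\sigma^\M[dl_1,x_1;\ldots;dl_k,x_k]=\Phi(\bar l,\bar x)\,\M(dl_1)\ldots\M(dl_k),\nonumber\\
\Phi(\bar l,\bar x):=Z_D^{-1}\int_{\Gamma_D(\bar l,\bar x)}e^{-L(\gamma)}\M(d\gamma).\label{PHI}
\end{gather}
Formula (\ref{PHI}) defines the density $\Phi$ pointwise, and Theorem \ref{REP} will confirm that it does not depend on $D$. We write $\Phi_I$ for its value on the sub-collection indexed by $I\subseteq\{1,\ldots,k\}$. The collection {\it factorises collectively} if $\Phi_I=1$ for all $I$.

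\section{T-graph representation for consistent fields}\label{SREP}

\subsection{T-graphs}

A {\it T-graph} is a graph in which any two segments either are disjoint or meet at a point which is an endpoint of exactly one of them. Such a point is a {\it T-node}. An endpoint which is not a T-node is a {\it loose end}. Thus every point of a T-graph other than a loose end is an interior point of one of its segments.

\begin{lemma}\label{HULL}
A T-graph lies in the convex hull of its loose ends. The line of a segment with a loose end $x$ hits the convex hull of the loose ends other than $x$.
\end{lemma}

\paragraph{Proof} An extreme point of the convex hull of the graph is not interior to any segment, so it is a loose end. This gives the first claim. If the second failed, all other loose ends would lie strictly on one side of the line. The convex hull of all loose ends would then meet the line only at $x$, and could not contain the segment. $\Box$

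\medskip

Let $\T(\bar l,\bar x)$ be the class of T-graphs, including the empty one, such that
\begin{itemize}
\item the segment on $l_i$, if there is one, contains $x_i$,
\item the lines of the free segments avoid $x_1,\ldots,x_k$,
\item every loose end is one of $x_1,\ldots,x_k$.
\end{itemize}
Let $\iota(\tau)$ be the number of points $x_i$ which are loose ends of $\tau$. Further, let $\T_D$ be the class of T-graphs, on lines hitting $D$, with all loose ends on $\partial D$. For a graph $\gamma$ in $\bar D$, let $\partial\gamma$ be the set of pairs $(l,p)$ such that the segment of $\gamma$ on $l$ ends at $p\in\partial D$.

\subsection{The representation theorem}

\begin{theorem}\label{REP}
Let $\M$ be any activity measure.
\begin{enumerate}
\item For every collection of markers,
\begin{equation}\label{REP1}
\Phi(\bar l,\bar x)=\int_{\T(\bar l,\bar x)}(-1)^{\iota(\tau)}e^{-2L(\tau)}\M(d\tau).
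\end{equation}
\item Let $f(l,p)$ be a bounded measurable function of $l\in[[D]]$ and $p\in l\cap\partial D$, and let $\bar f(l)$ be the sum of its two values on $l$. Then
\begin{equation}\label{REP2}
\mathbb E\prod_{\partial\A^\M_D}(1+f)=\exp\Big(\int_{[[D]]}\bar f\,d\M\Big)\int_{\T_D}\prod_{\partial\tau}(-f)\;e^{-2L(\tau)}\M(d\tau).
\end{equation}
\end{enumerate}
Both integrals converge absolutely.
\end{theorem}

\paragraph{Proof} We treat both parts at once, allowing $k\ge0$ markers and a function $f$. Part 1 is the case $f=0$, and part 2 is the case $k=0$. We first prove an identity for finitely many lines and then integrate it.

{\it A vertex model.} Let $U$ be a finite set of free lines hitting $D$. Assume that these lines avoid the points $x_i$, and that among the free and marked lines no two coincide, no three meet at a point, and no two meet on $\partial D$. By {\bf (M2)} this holds for $\M$-almost every $U$. Choose a time axis perpendicular to none of the lines, and orient them forward in time.

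Attach to each line $l$, free or marked, a commuting variable $\eps_l$ with $\eps_l^2=0$. Attach to it also a free module of rank two over the resulting algebra, with basis $\delta_0$ (vacant) and $\delta_1$ (occupied). On the tensor product of these modules we perform the following operations in chronological order.
\begin{description}
\item{\bf (V1)} A line $l$ entering $D$ at $p$ starts with the vector $(1-\eps_l)\delta_0+\eps_l(1+f(l,p))\delta_1$.
\item{\bf (V2)} Where lines with variables $\eps,\eps'$ meet in $D$, we apply the map $V$ given by
\begin{align*}
V\delta_{00}&=(1-\eps\eps')\delta_{00}+\eps\eps'\delta_{11}, & V\delta_{10}&=(1-\eps')\delta_{10}+\eps'\delta_{01},\\
V\delta_{11}&=\delta_{00}, & V\delta_{01}&=(1-\eps)\delta_{01}+\eps\delta_{10},
\end{align*}
where $\delta_{ab}=\delta_a\otimes\delta_b$.
\item{\bf (V3)} At $x_i$ we apply, on the line $l_i$, the projection $\Pi$ with $\Pi\delta_0=0$, $\Pi\delta_1=\delta_1$.
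\item{\bf (V4)} To a line $l$ leaving $D$ at $p$ we apply the functional $\delta_0\mapsto1$, $\delta_1\mapsto1+f(l,p)$.
\end{description}
The result is an element $\Xi$ of the algebra. We compute it in two bases.

{\it The first basis.} Expand in $\delta_0,\delta_1$. Each time a line $l$ becomes occupied, a factor $\eps_l$ appears. Hence only terms with at most one occupied interval on each line survive, and in such a term all further occurrences of $\eps_l$ for an occupied line can be set to zero. By {\bf (V2)} and {\bf (V3)}, the occupied intervals form a graph $\gamma\in\Gamma_D(\bar l,\bar x)$. Let $\eps^\gamma$ be the product of the variables of all marked lines and of the free lines used by $\gamma$. Then
\begin{equation}\label{XI1}
\Xi=\sum_\gamma\eps^\gamma\prod_{\partial\gamma}(1+f)\prod_l\big(1-\eps_l(1+N_l(\gamma))\big)\prod_{\{l,l'\}}(1-\eps_l\eps_{l'}),
\end{equation}
where the last two products run over the unused lines of $U$ and over the pairs of such lines meeting in $D$.

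{\it The second basis.} On a line with variable $\eps$ put
$$ \nu_0:=(1-\eps)\delta_0+\eps\delta_1,\qquad \nu_1:=\delta_0-\delta_1. $$
This is a basis, since $\delta_0=\nu_0+\eps\nu_1$ and $\delta_1=\nu_0-(1-\eps)\nu_1$. The vector in {\bf (V1)} is $(1+\eps f)\nu_0-\eps f\nu_1$. The functional in {\bf (V4)} sends $\nu_0$ to $1+\eps f$ and $\nu_1$ to $-f$. Direct substitution gives
\begin{align*}
V\nu_{00}&=\nu_{00},\\
V\nu_{10}&\equiv(1-2\eps')\,\nu_1\otimes\delta_0=(1-2\eps')\nu_{10}+\eps'\nu_{11} &&\pmod{\eps},\\
V\nu_{11}&\equiv2\delta_{00}-\delta_{10}-\delta_{01}\equiv\nu_{10}+\nu_{01} &&\pmod{\eps,\eps'},\\
\Pi\nu_0&=\eps\nu_0-\eps\nu_1,\\
\Pi\nu_1&\equiv\nu_1-\nu_0 &&\pmod{\eps},
\end{align*}
and a symmetric formula for $V\nu_{01}$. By induction in time, the coefficient of a term in which a line $l$ has been in state $\nu_1$ is divisible by $\eps_l$. So the congruences may be used as equalities.

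Again each line has at most one interval in state $\nu_1$. At an intersection point such an interval can start on another one, or end on another one which continues. It cannot start or end there in any other way, and two intervals cannot cross. An interval on $l_i$ must contain $x_i$, since otherwise $\Pi$ contributes a second factor $\eps_{l_i}$. A marked line without an interval receives its factor $\eps_{l_i}$ from $\Pi$. An interval starting or ending at $x_i$ receives the sign $-1$. Therefore
\begin{equation}\label{XI2}
\Xi=\sum_\tau\eps^\tau(-1)^{\iota(\tau)}\prod_{\partial\tau}(-f)\prod_l\big(1+\eps_l(\bar f(l)-2N_l(\tau))\big),
\end{equation}
where the last product runs over the unused lines of $U$. The sum runs over T-graphs as in the definition of $\T(\bar l,\bar x)$, except that loose ends on $\partial D$ are also allowed.

{\it Counting.} A T-tessellation of $D$ is a T-graph in $\T_D$. Kahn \cite[Theorem 2.1]{Kahn} proved that the maximal number of T-tessellations having one segment on each of $n$ given lines is $o(c^nn^n)$ for every $c>0$. The same bound holds for the graphs in (\ref{XI1}) and (\ref{XI2}). Indeed, take such a graph on $n$ lines. Prolong successively one segment at each V-shaped node, and the segment at each loose end in $D$, until it first hits another segment or $\partial D$. This produces a T-tessellation on the same lines. Its T-nodes and the points $x_i$ cut it into at most $3n+k$ pieces, and the original graph is a union of some of them. So each T-tessellation arises from at most $2^{3n+k}$ graphs.

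{\it Integration.} Equate the coefficients of the product of all variables in (\ref{XI1}) and (\ref{XI2}), and integrate with respect to $\M(dU)$. A coefficient of a product is a sum over the ways of distributing the lines of $U$ among the factors, so each factor can be integrated separately. A product $\prod_l(1+\eps_lg(l))$ gives $\exp(\int g\,d\M)$. The product over pairs gives $\exp(-\lnaw\M\pnaw(D))$. For a graph with $n$ free segments, the same computation with absolute values gives at most $C^{n+1}$, with $C$ independent of $n$. By the counting bound all the series converge absolutely, which justifies the rearrangement. We obtain
$$ Z_D^{-1}\int\prod_{\partial\gamma}(1+f)\,e^{-L(\gamma)}\M(d\gamma)
=e^{\int\bar f\,d\M}\int(-1)^{\iota(\tau)}\prod_{\partial\tau}(-f)\,e^{-2L(\tau)}\M(d\tau). $$
For $k=0$ this is (\ref{REP2}). For $f=0$ the graphs with an end on $\partial D$ drop out. By Lemma \ref{HULL} all graphs of $\T(\bar l,\bar x)$ lie in $D$, and we get (\ref{REP1}). $\Box$

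\section{Full characterisation of collective factorisation}\label{SFACT}

\subsection{General activity measures}

The correlations are of interest only for marked lines in the support of $\M$. For these, every T-graph on lines of the support is an obstruction to factorisation.

\begin{theorem}\label{FACT}
Let $\M$ be any activity measure and let $l_1,\ldots,l_k\in\supp\M$. The following are equivalent.
\begin{enumerate}
\item The collection $(\bar l,\bar x)$ factorises collectively.
\item No non-empty graph in $\T(\bar l,\bar x)$ has all its lines in $\supp\M$.
\end{enumerate}
If $I$ is a minimal sub-collection violating 2., then $(-1)^{|I|}(\Phi_I-1)>0$.
\end{theorem}

\paragraph{Proof} The empty graph contributes $1$ to (\ref{REP1}). For any sub-collection, almost every T-graph has its free lines in $\supp\M$ and avoiding all the points $x_i$, and so belongs to $\T(\bar l,\bar x)$. Hence 2. implies 1.

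Suppose that 2. fails, and let $I$ be a minimal sub-collection for which it fails. Let $\tau$ be a non-empty T-graph for $I$ with all lines in $\supp\M$. Then every $x_i$, $i\in I$, is a loose end of $\tau$. Otherwise we could regard the segment on $l_i$, if there is one, as free, and $\tau$ would be a T-graph for $I\setminus\{i\}$. Thus
$$ \Phi_I-1=(-1)^{|I|}\int_{\tau\ne\emptyset}e^{-2L(\tau)}\M(d\tau). $$
T-nodes are distinct transversal intersections, so $\tau$ persists under all small perturbations of its free lines. These lines are in the support of $\M$, and hence the integral is positive. $\Box$

\subsection{Activity measures with full support}

Call a collection {\it peelable} if it can be numbered so that $l_i$ misses $\conv\{x_1,\ldots,x_{i-1}\}$ for every $i$. In Section 5.2 of \cite{SC08} this is shown to be equivalent to acyclicity of the augmented precedence graph. Call a non-empty collection {\it blocked} if each of its lines hits the convex hull of its other points. Removing markers one at a time, we see that a collection is peelable if and only if it has no blocked sub-collection.

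\begin{theorem}\label{FULL}
If $\M$ has full support, then a collection factorises collectively if and only if it is peelable. In particular, collective factorisation on one scale implies it on all scales.
\end{theorem}

\paragraph{Proof} By Lemma \ref{HULL}, the loose ends of a non-empty graph in $\T(\bar l,\bar x)$ form a blocked sub-collection. In view of Theorem \ref{FACT}, it remains to build a non-empty T-graph from a blocked sub-collection.

Let $P$ be the convex hull of its points. By general position each of its lines has some of these points strictly on either side. So $P$ is a non-degenerate polygon, whose vertices we label cyclically $x_1,\ldots,x_r$. The line $l_i$ enters the interior of $P$ at $x_i$, and leaves it through an interior point of a side not containing $x_i$.

Shift the line of each side $\overline{x_ix_{i+1}}$ slightly into $P$, generically, and let $s_i$ be the part of the shifted line between $l_i$ and $l_{i+1}$. The segments $s_{i-1}$ and $s_i$ lie on opposite sides of $l_i$ and end at different points of it. For small shifts all the $s_i$ are therefore disjoint. Moreover, the short piece of $l_i$ from $x_i$ to these two endpoints meets no other $s_j$ and no other $l_j$.

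Now for $i=1,\ldots,r$ in turn, draw a segment $e_i$ on $l_i$ from $x_i$ past these two endpoints, and stop it when it next hits one of $s_1,\ldots,s_r,e_1,\ldots,e_{i-1}$. This happens before it leaves $P$, because $l_i$ crosses the segment $s_j$ next to its exit side. By genericity $e_i$ stops at an interior point of the segment hit. The segments $s_i,e_i$ form a T-graph with loose ends $x_1,\ldots,x_r$. $\Box$

\subsection{Insufficiency of the precedence graph}

The precedence graph of a collection has as vertices the points $x_i$ and the intersection points $y_{ij}$ of the lines. Its edges run along each $l_i$, directed away from $x_i$.

\begin{theorem}\label{THREE}
Suppose that $\M$ has full support, or that it is translation invariant and its support contains lines of at least three directions. Then there are four markers, on lines of $\supp\M$, whose precedence graph is acyclic and for which $\Phi>1$ on all scales.
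\end{theorem}

\paragraph{Proof} After a linear change of coordinates, the support contains all lines of slopes $0$, $1$ and $-1$. For $R\ge1$ put
\begin{equation}\label{EX}
x_1=(-R-1,1),\quad x_2=(-R-1,-1),\quad x_3=(R+1,1),\quad x_4=(R+1,-1).
\end{equation}
Let $l_1,l_2$ pass through $y_{12}=(-R,0)$ and let $l_3,l_4$ pass through $y_{34}=(R,0)$. The only other intersection points are $y_{13}=(0,-R)$ and $y_{24}=(0,R)$. The edges of the precedence graph lead from $x_1,x_2$ to $y_{12}$, from $x_3,x_4$ to $y_{34}$, and from $y_{12},y_{34}$ to $y_{13},y_{24}$. So the graph is acyclic.

The lines $l_3,l_4$ miss $\overline{x_1x_2}$ and the lines $l_1,l_2$ miss $\overline{x_3x_4}$. Hence all proper sub-collections are peelable, and every non-empty T-graph has four loose ends. Let $h$ be any line crossing both $\overline{x_1x_2}$ and $\overline{x_3x_4}$ at heights between $1/4$ and $3/4$, for instance a horizontal one. Take the part of $h$ between $l_1$ and $l_3$, the segments $\overline{x_1y_{12}}$ and $\overline{x_3y_{34}}$, and the segments of $l_2$ and $l_4$ from $x_2$ and $x_4$ to $h$. These five segments form a T-graph, so $\Phi>1$ by Theorem \ref{FACT}. The same argument applies after any rescaling. $\Box$

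\medskip

Thus the criterion of \cite[Theorem 6]{SC08} for rectangular fields extends to no homogeneous field with more than two directions.

\section{Dynamic representation for T-graphs}\label{SDYN}

To estimate the integrals in Theorem \ref{REP} we interpret them as probabilities. We use time-space coordinates $(t,y)$ and call the lines $t={\rm const}$ {\it vertical}. The time direction is {\it generic} if vertical lines have $\M$-measure zero, no marked line is vertical, and the points $x_i$ and $y_{ij}$ all have different times. All but countably many directions are generic.

Fix a generic direction. All graphs to be considered lie in a given compact set, and we restrict $\M$ to the lines hitting it. A finite system of particles evolves as follows.
\begin{description}
\item{\bf (T1)} Each particle moves forward in time along a straight line.
\item{\bf (T2)} On crossing a line $l$ at a point $p$, a particle emits a new particle along $l$ with probability $2\theta(p,l)\M(dl)$, and itself continues.
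\item{\bf (T3)} When two particles collide, one of them, chosen by a fair coin, dies. The other continues.
\end{description}
Here $\theta(p,l)\in[0,2]$ is a {\it control}: a measurable function of $p$, $l$ and the graph traced before the time of $p$. For $\theta\equiv1$ these are the rules of the Arak--Clifford--Surgailis T-tessellation with activity $4\M$, but we let no particles enter from outside.

By {\bf (M2)} the emissions form a marked point process with continuous compensator. So a history which traces a graph $\tau$, with $b$ emissions and $c$ collisions, has probability element
\begin{equation}\label{DENS}
2^{b-c}\,w(\tau)\,e^{-2L(\tau)}\prod_{\text{emissions}}\M(dl),
\end{equation}
where
\begin{equation}\label{WEIGHT}
w(\tau):=\prod_{\text{emissions}}\theta(p,l)\;\exp\Big(2\int\sum_{p\in l\cap\tau}(1-\theta(p,l))\,\M(dl)\Big).
\end{equation}
We only use the fact that the total probability of such finite histories is at most $1$. In particular, possible accumulation of emissions does not matter.

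Now fix a collection of $k\ge2$ markers, and put
$$ K:=\conv\{x_1,\ldots,x_k\},\qquad m:=\M([[K]]). $$
Let $\C_n$ be the class of connected graphs in $\T(\bar l,\bar x)$ which have a segment on every marked line and exactly $n$ free segments. Each of them has convex hull $K$, by Lemma \ref{HULL}. For a line $v$, let $N'_v(\tau)$ be the number of free segments of $\tau$ which $v$ crosses transversally at an interior point.

\begin{lemma}\label{SUB}
Put $B_n:=(8(n+k+1))^k$. For every control and every line $v$,
\begin{align}
\int_{\C_n}w(\tau)\,e^{-2L(\tau)}\M(d\tau)&\le B_n,\label{SUB1}\\
\int_{\C_n}e^{N'_v(\tau)}e^{-2L(\tau)}\M(d\tau)&\le B_ne^{4em}.\label{SUB2}
\end{align}
In (\ref{WEIGHT}) only the starting points of free segments are counted as emissions.
\end{lemma}

\paragraph{Proof} Suppose first that $v$ is vertical for a generic time direction and avoids the points $x_i,y_{ij}$. Let $\eta$ be a finite set of free lines. Run the dynamics independently on both sides of $v$, with time flowing away from $v$, starting with particles on the lines of $\eta$.

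The particle on a marked line $l_i$ is introduced according to a {\it schedule}. This prescribes one of $n+k+1$ ways to start: on $v$, in both directions; at $x_i$; or at the $j$-th crossing of $l_i$ by a particle on the side of $v$ containing $x_i$, where $1\le j\le n+k-1$. It also prescribes whether the particle is removed on reaching $x_i$. Otherwise marked particles obey {\bf (T1--3)}. There are at most $(2(n+k+1))^k$ schedules, and (\ref{DENS}) holds for each of them.

Let $\tau\in\C_n$, and let $\eta$ be the set of lines of its free segments crossing $v$. Then $\tau$ is a possible history for some schedule, with $b=n-|\eta|$. A segment can die in a collision at most once, or twice if it crosses $v$. Hence $c\le n+|\eta|+2k$ and $2^{b-c}\ge4^{-|\eta|-k}$. Summing over the schedules, we find that for almost every $\eta$ the integral of $we^{-2L}$ over the remaining free lines is at most $4^{|\eta|}B_n$.

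Taking $v$ earlier than $K$, so that $\eta=\emptyset$, we get (\ref{SUB1}). Taking $\theta\equiv1$ and integrating against $e^{|\eta|}\M(d\eta)$ over the subsets of $[[K]]$, we get (\ref{SUB2}) for a dense set of lines $v$. Since $N'_v(\tau)$ is lower semicontinuous in $v$, Fatou's lemma extends (\ref{SUB2}) to all lines. $\Box$

\section{Exponential decay of higher order correlations}\label{SDECAY}

The truncated correlations $\Phi^T_I$ are defined recursively by
$$ \Phi_I=\sum_{\{I_1,\ldots,I_q\}}\Phi^T_{I_1}\cdots\Phi^T_{I_q}, $$
where the sum runs over the partitions of $I$. Put $m_I:=\M([[\conv\{x_i,\;i\in I\}]])$. In this section $C$ and $p$ denote positive constants which depend only on $k$ and may change from line to line.

\begin{theorem}\label{DECAY}
For every activity measure, every collection of $k$ markers and every non-empty $I\subseteq\{1,\ldots,k\}$,
$$ |\Phi^T_I|\le C(1+m_I)^pe^{-2m_I}. $$
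Already for the isotropic field and $k=4$, the constant $2$ cannot be replaced by a larger one.
\end{theorem}

The main step is the corresponding bound for connected T-graphs. A line hitting such a graph has a last crossing with it, and no particle is emitted along the line there. Forbidding these emissions would gain the factor $e^{2m}$ in (\ref{SUB1}). A control cannot recognise last crossings from the past alone, but it can do so after polynomially many guesses.

\begin{lemma}\label{CONN}
With the notation of Section \ref{SDYN}, put $W_n:=\int_{\C_n}e^{-2L(\tau)}\M(d\tau)$. Then
$$ \sum_{n\ge0}W_n\le C(1+m)^pe^{-2m}. $$
\end{lemma}

\paragraph{Proof} Choose a generic time direction, and let $t_1<\ldots<t_k$ be the times of the points $x_i$. We disregard the null set of graphs with a vertical segment or with a T-node at one of these times.

{\it Gaps.} Let $\tau\in\C_n$. A {\it gap} of the slab $\{t_j<t<t_{j+1}\}$ is a connected component of the complement of $\tau$ in this slab. The slab contains no loose end, so a gap has no reflex angle and is convex. Hence gaps neither split nor merge in time. A gap either is present from the beginning of the slab, or opens between a newly started particle and its parent. We number the initial gaps from bottom to top, and the others in order of appearance. There are at most $n+k+1$ of them, and the numbering up to any time is determined by the past.

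Call a gap {\it exposed} if some non-vertical half-line directed forward in time starts in it and misses $\tau$. We claim that a slab has at most $k+1$ exposed gaps. Let $h_1,\ldots,h_q$ be such half-lines for different gaps, ordered from bottom to top at a time just before $t_{j+1}$. At this time there is a point of $\tau$ between $h_i$ and $h_{i+1}$. Move from it forward in time within $\tau$ until a loose end $z_i$ is reached. This path crosses none of the half-lines, so $z_i$ lies above $h_1,\ldots,h_i$ and below $h_{i+1},\ldots,h_q$. Thus $z_1,\ldots,z_{q-1}$ are distinct, and $q\le k+1$.

{\it Plans.} By {\bf (M2)} we can cut the line $t=t_{j+1}$ into $\lfloor m\rfloor+1$ intervals, each hit by a subset of $[[K]]$ of measure at most $1$. A {\it window} is the interior of a union of consecutive intervals, possibly empty. There are at most $(m+2)^2$ windows. A {\it plan} lists, for each slab, at most $k+1$ pairs consisting of a gap number and a window. So there are at most
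$$ P_n:=\big(1+(n+k+1)(m+2)^2\big)^{k^2} $$
plans. Each plan defines a control as follows. When a particle crosses $l$ at $p$, the line $l$ passes into the gap bordering the particle on one side, and this gap is known from the past. Put $\theta(p,l)=0$ if this gap is listed and $l$ passes through the window listed with it. Otherwise put $\theta(p,l)=1$.

Given $\tau$, choose the plan which lists its exposed gaps, each with the largest window contained in its terminal section, that is, in the intersection of its closure with the line $t=t_{j+1}$. We estimate $w(\tau)$ for this plan. If a particle is emitted along $l$ into a gap, the new segment becomes a side of that gap. By convexity $l$ then misses the relative interior of the terminal section. Hence $\theta=1$ at all emissions of $\tau$.

On the other hand, every $l\in[[K]]$ meets $\tau$, because $\tau$ is connected. For almost every such $l$ the last crossing $p$ lies inside a slab and is not a T-node. There $l$ enters an exposed gap, and it goes on through the terminal section of that gap. So $\theta(p,l)=0$, unless $l$ passes through the part of the section outside the window. This part is covered by two of the intervals. The exceptional lines therefore have measure at most $2(k+1)(k-1)$ in total, and $w(\tau)\ge e^{2m-4k^2}$. Summing (\ref{SUB1}) over all plans gives
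\begin{equation}\label{SMALLN}
W_n\le P_nB_n\,e^{4k^2}e^{-2m}.
\end{equation}

{\it Graphs with many segments.} We may assume $m>0$, since otherwise $W_n=0$ for $n\ge1$. For $\theta\equiv2$, inequality (\ref{SUB1}) reads $\int_{\C_n}2^ne^{-4L}\M(d\tau)\le B_n$. Hence the graphs with $L\le n/4$ contribute to $W_n$ at most $B_n(e^{1/2}/2)^n\le B_ne^{-n/6}$. Next, $L(\tau)\le km+\int_{[[K]]}N'_v(\tau)\M(dv)$, so by Jensen's inequality
$$ e^{L(\tau)/m}\le\frac{e^k}m\int_{[[K]]}e^{N'_v(\tau)}\M(dv). $$
By (\ref{SUB2}), the graphs with $L>n/4$ contribute at most $B_ne^{k+4em-n/(4m)}$. For $n\ge120(1+m)^2$ these two bounds give
$$ W_n\le(1+e^k)B_n\,e^{-2m}e^{-n/(8(1+m))}. $$
Summing this over $n\ge120(1+m)^2$, and (\ref{SMALLN}) over the remaining $n$, proves the lemma. $\Box$

\paragraph{Proof of Theorem \ref{DECAY}} For $|I|=1$ we have $\Phi^T_I=1$ and $m_I=0$. For $|J|\ge2$ let $\C(J)$ be the class of connected T-graphs for the sub-collection $J$ which use all its lines. For $|J|=1$ let $\C(J)$ consist of the empty graph. Put $z(d\tau):=(-1)^{\iota(\tau)}e^{-2L(\tau)}\M(d\tau)$.

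Each component of a graph in $\T(\bar l,\bar x)$ contains at least two of the points $x_i$, by Lemma \ref{HULL}. Splitting the graphs in (\ref{REP1}) into components, with unused markers as singleton blocks, we get
$$ \Phi_I=\sum_{\{I_1,\ldots,I_q\}}\int_{\C(I_1)}\!\!\cdots\int_{\C(I_q)}\prod_{i<j}\big(1-{\bf 1}\{\tau_i\cap\tau_j\ne\emptyset\}\big)\,z(d\tau_1)\ldots z(d\tau_q). $$
Expand the product as a sum over edge sets on $\{1,\ldots,q\}$, and group the terms by connected components, as in the Mayer expansion. This shows that $\Phi^T_I$ is given by the same formula with only the connected edge sets retained.

For $|I|\ge2$, in each non-zero term the union of the $\tau_i$ is connected and contains all $x_i$, $i\in I$. So every line hitting the convex hull of these points hits some $\tau_i$. Therefore $\sum_im_{I_i}\ge m_I$, while each $m_{I_i}\le m_I$. The number of terms depends only on $|I|$, and the upper bound follows from Lemma \ref{CONN}.

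For optimality take $\M=\mu$ and the collection (\ref{EX}), for which $m=4R+8$. All proper sub-collections factorise, so $\Phi^T=\Phi-1$, and all graphs contribute to it with a positive sign. The graphs built in the proof of Theorem \ref{THREE} have $L=m+O(1)$, and the admissible lines $h$ have measure at least $c/R$ for some $c>0$. Hence $\Phi^T\ge c'm^{-1}e^{-2m}$ with $c'>0$ independent of $R$. $\Box$

\begin{corollary}\label{CLUSTER}
For every activity measure we have $\Phi(\bar l,\bar x)\le C$. If $I,J$ are disjoint and non-empty, and $d:=\min_{i\in I,\,j\in J}\M([[\overline{x_ix_j}]])$, then
$$ |\Phi_{I\cup J}-\Phi_I\Phi_J|\le C(1+d)^pe^{-2d}. $$
\end{corollary}

\paragraph{Proof} By Theorem \ref{DECAY} all truncated correlations are bounded by $C$. The difference $\Phi_{I\cup J}-\Phi_I\Phi_J$ is the sum of their products over the partitions having a block $H$ which meets both $I$ and $J$. Such a block has $m_H\ge d$. $\Box$

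\medskip

In the rectangular setting of \cite[Theorem 11]{SC08}, the quantity $\delta_i$ defined there is, when finite, at most the distance $d$ between $\{i\}$ and $\{i+1,\ldots,k\}$. So Corollary \ref{CLUSTER} improves the error terms $e^{-\delta_i}$ of that theorem to $(1+\delta_i)^pe^{-2\delta_i}$.

\section{Exponential mixing}\label{SMIX}

For open sets $A,B$ let $\rho(A,B)$ be the maximal correlation coefficient between the restrictions of $\A^\M$ to them. That is, $\rho(A,B)$ is the supremum of $|\Cov(F,G)|$ over functions $F$ of $\A^\M\cap A$ and $G$ of $\A^\M\cap B$ with variances at most $1$. Consider half-planes $H_-=\{t<0\}$ and $H_+=\{t>R\}$, with $R>0$ and an arbitrary time direction. For a bounded open convex $D$ meeting both, let $a$ and $b$ be the closed chords of $D$ on the lines $t=0$ and $t=R$. Let $\Sep(a,b)$ be the set of lines strictly separating $a$ from $b$.

\begin{theorem}\label{MIX}
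\begin{enumerate}
\item For every activity measure,
\begin{equation}\label{MIX1}
\rho(D\cap H_-,D\cap H_+)\le\exp\big(-2\M(\Sep(a,b))\big).
\end{equation}
\item Put $d:=\inf\{\M([[\overline{xy}]]),\;x\in\partial H_-,\;y\in\partial H_+\}$. If $C_-\mu\le\M\le C_+\mu$ for some constants $C_\pm>0$, then
$$ e^{-2d}\le\rho(H_-,H_+)\le e^{-2d+Cd^{1/3}}. $$
If $\M$ is translation invariant with at least two directions, the same holds with $d^{1/2}$ in place of $d^{1/3}$. Here $C$ depends only on $\M$.
\end{enumerate}
\end{theorem}

For the proof let $Q$ be the interior of the quadrilateral $\conv(a\cup b)$. Let $\T(a,b)$ consist of the graphs in $\T_Q$ with all loose ends on $a\cup b$. For such a graph let $\tau_a$ and $\tau_b$ be the sets of lines of the segments ending on $a$ and on $b$. We run the dynamics of Section \ref{SDYN} from $a$ to $b$, and also backwards in time from $b$ to $a$. Given a control for each direction, we denote the weights (\ref{WEIGHT}) by $w$ and $w^*$.

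\begin{lemma}\label{SCHUR}
Assume that the time direction is generic. If there are controls such that $w(\tau)w^*(\tau)\ge e^{2\kappa}$ for almost every non-empty $\tau\in\T(a,b)$, then $\rho(D\cap H_-,D\cap H_+)\le e^{-\kappa}$.
\end{lemma}

\paragraph{Proof} By the Markov property at $a$ and at $b$, it suffices to consider functions $F$ of $\eta_a$ and $G$ of $\eta_b$. For bounded $f$ on $[[a]]$ put
$$ F_f:=e^{-\int f\,d\M}\prod_{l\in\eta_a}(1+f(l)),\qquad \hat F_f(\eta):=\prod_{l\in\eta}(-f(l)). $$
Since $\eta_a$ is Poisson, $\mathbb EF_fF_g=e^{\int fg\,d\M}=\int\hat F_f\hat F_g\,\M(d\eta)$. So $F\mapsto\hat F$ extends linearly to an isometry on the span of the $F_f$, with $\hat F(\emptyset)=\mathbb EF$. This span contains the constants and is dense in $L^2$, see \cite[Chapter 18]{LP}. The same holds on $b$.

Apply (\ref{REP2}) in $Q$, with a boundary function vanishing outside $a\cup b$. The empty graph accounts for the product of expectations, so for $F,G$ in the two spans
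$$ \Cov(F,G)=\int_{\T(a,b)\setminus\{\emptyset\}}\hat F(\tau_a)\,\hat G(\tau_b)\,e^{-2L(\tau)}\M(d\tau). $$
By the assumption and the Cauchy--Schwarz inequality,
\begin{align*}
e^{2\kappa}\Cov(F,G)^2\le{}&\int\hat F(\tau_a)^2\,2^{|\tau_b|-|\tau_a|}\,w(\tau)e^{-2L(\tau)}\M(d\tau)\\
&\times\int\hat G(\tau_b)^2\,2^{|\tau_a|-|\tau_b|}\,w^*(\tau)e^{-2L(\tau)}\M(d\tau).
\end{align*}
In the forward dynamics started from $\tau_a$, the number of emissions minus the number of collisions is $|\tau_b|-|\tau_a|$. So by (\ref{DENS}) the first integral is at most $\int\hat F(\eta)^2\M(d\eta)=\mathbb EF^2$. In the same way the second is at most $\mathbb EG^2$. Centring $F$ and $G$ completes the proof. $\Box$

\paragraph{Proof of Theorem \ref{MIX}} We first assume that the time direction is generic. By Lemma \ref{HULL}, each component of a non-empty $\tau\in\T(a,b)$ joins $a$ to $b$. Let $u(t)$ and $g(t)$, $0\le t\le R$, be the upper and lower envelopes of $\tau$, that is, the positions of the top and the bottom particle. Every point of $\tau$ with $0<t<R$ is interior to a segment. Hence $u$ is continuous and convex, and $g$ is continuous and concave.

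{\it Part 1.} Put $\theta(p,l)=0$ in two cases: when the particle is the top one and $l$ has $a$ strictly above and $b$ strictly below it, and when the particle is the bottom one and $l$ has $a$ strictly below and $b$ strictly above it. Otherwise put $\theta=1$. For a line of the first kind, regarded as an affine function, $u-l$ is convex, positive at $0$ and negative at $R$. It has exactly one zero and is negative afterwards. So the top particle crosses $l$ exactly once, and emits nothing along $l$ there. Lines of the second kind are treated symmetrically. Thus $w(\tau)=\exp(2\M(\Sep(a,b)))$ for every non-empty $\tau$. The same construction applies backwards in time, and Lemma \ref{SCHUR} gives (\ref{MIX1}).

{\it Part 2, upper bound.} Let $\alpha(l,e)\in[0,\pi/2]$ be the angle between a line $l$ and a segment $e$. For $\lambda>0$ and all segments $e$ we have
\begin{equation}\label{ANGLE}
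\int_{[[e]]}e^{-\lambda\alpha(l,e)}\M(dl)\le\omega\,\M([[e]]),
\end{equation}
with $\omega=C/\lambda^2$ in the first case and $\omega=C/\lambda$ in the second. Indeed, in the first case the integral is at most $2C_+|e|\int_0^{\pi/2}e^{-\lambda\alpha}\sin\alpha\,d\alpha\le2C_+|e|/\lambda^2$. In the second it equals $|e|\int e^{-\lambda\alpha}\sin\alpha\,d\nu\le C|e|/\lambda$, where $\nu$ is the finite directional measure of $\M$. In both cases $\M([[e]])\ge c|e|$ for some $c>0$. Take $\lambda$ large enough for $\omega\le1$.

Put $\theta=e^{-\lambda\alpha}$ for upward emissions from the top particle and for downward emissions from the bottom particle, where $\alpha$ is the angle between the line and the trajectory. Otherwise put $\theta=1$. Use the same rule backwards in time. Each controlled emission is a corner of $u$ or of $g$, with turning angle at least $\alpha$, and each envelope turns by less than $\pi$ in total. So in each time direction the product over emissions in (\ref{WEIGHT}) is at least $e^{-2\pi\lambda}$. Each crossing of an envelope by a line is controlled, for that envelope, in exactly one of the two time directions. By (\ref{ANGLE}),
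$$ w(\tau)w^*(\tau)\ge\exp\big(-4\pi\lambda+2(1-\omega)(L(u)+L(g))\big). $$
A line crossing the segment between the ends of an envelope crosses the envelope itself. Hence $L(u)$ and $L(g)$ are at least $d(a,b):=\min_{x\in a,\,y\in b}\M([[\overline{xy}]])\ge d$. Lemma \ref{SCHUR} gives
\begin{equation}\label{MIX2}
\rho(D\cap H_-,D\cap H_+)\le\exp\big(2\pi\lambda-2(1-\omega)\,d(a,b)\big).
\end{equation}

If the time direction is not generic, approximate the strip $\{0\le t\le R\}$ by strips of generic direction whose intersections with $D$ it contains. This only enlarges the two parts of $D$, and the new chords $a',b'$ converge to $a,b$. Each line of $\Sep(a,b)$ eventually belongs to $\Sep(a',b')$. Also $d(a',b')\to d(a,b)$, because $\M([[\overline{xy}]])$ is continuous in $x,y$ by {\bf (M1)} and {\bf (M2)}. So (\ref{MIX1}) and (\ref{MIX2}) hold for all directions.

Let $D$ increase to the plane. By martingale convergence, (\ref{MIX2}) yields $\rho(H_-,H_+)\le\exp(2\pi\lambda-2(1-\omega)d)$. For large $d$ choose $\lambda=d^{1/3}$ or $\lambda=d^{1/2}$, respectively. For bounded $d$ the claim follows from $\rho\le1$.

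{\it Part 2, lower bound.} Let $l\in\supp\M$ be non-vertical, and take $D$ so that $l$ crosses $a$ and $b$ at interior points. Let $F$ and $G$ count the lines of $\eta_a$ and $\eta_b$ in a small neighbourhood $U$ of $l$. Both have variance $\M(U)$. By the two-point formula their covariance is $\int_U\exp(-2\M([[h\cap Q]]))\M(dh)$. Shrinking $U$, we get
\begin{equation}\label{LOWER}
\rho(D\cap H_-,D\cap H_+)\ge\exp\big(-2\M([[l\cap Q]])\big).
\end{equation}
If $\M$ has full support, this gives $\rho(H_-,H_+)\ge e^{-2d}$ at once. If $\M$ is translation invariant, the activity of a segment across the strip is a convex function of its slope. It tends to infinity with the absolute slope, and is affine on every interval containing no slope of $\supp\M$. So its minimum $d$ is attained at a slope of $\supp\M$, and (\ref{LOWER}) gives the claim again. $\Box$

\medskip

Inequality (\ref{MIX1}) is attained. Take a rectangular field with horizontal and vertical edges, and an axis-parallel rectangle $D$ hit by a set of horizontal lines of positive activity. Then the right-hand sides of (\ref{MIX1}) and (\ref{LOWER}) coincide for horizontal $l$. For the isotropic field $d=2R$, which gives the formula $\rho(H_-,H_+)=\exp(-4R+O(R^{1/3}))$ stated in the introduction.

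\end{document}
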